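# When Can Clustered Standard Errors Be Made Exact?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadie, Athey, Imbens and Wooldridge (2023) proved that the least squares estimator of an average treatment effect is asymptotically normal under clustered sampling and partially clustered assignment. Their normalizing variance depends on unobserved potential outcomes, and they left the theory of its estimation open. We determine when it can be estimated. Let $q$ be the cluster sampling probability, $\bar n$ the average population cluster size, and $K$ the expected number of clusters with both treated and control observations. Under their assumptions for clustered designs, with at least two units in each population cluster, a ratio-consistent estimator exists if and only if $q/\bar n\to0$ and $q/(1+K)\to0$. We construct one that needs no knowledge of the assignment distribution, and we prove that its rate is minimax. We also replace the conditions of their central limit theorem by a single weaker one, with an error bound of optimal order. Finally, we show that both of the variance estimators they proposed can give confidence intervals with arbitrarily low coverage.

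## 1. Introduction

Suppose a training program is evaluated in every county of a country. One county in ten is held out at random, and in the others each worker is treated with probability one half. You compare the mean earnings of treated and untreated workers. Which standard error gives a 95 percent confidence interval? The robust one can be far too small, and the clustered one can be far too large. The causal cluster variance was designed to fall between the two, but in this experiment its coverage can be 46 percent in large samples.

The framework for such questions is due to Abadie, Athey, Imbens and Wooldridge (2023), henceforth AAIW. Their main result is that $\sqrt N(\hat\tau-\tau)/\sqrt v$ is asymptotically standard normal, where $\hat\tau$ is the least squares estimator and $v$ is an explicit function of the potential outcomes. They show that the robust and cluster variance estimators generally miss $v$. They propose two alternatives, the causal cluster variance (CCV) and the two-stage cluster bootstrap (TSCB), and study them by simulation. Their theorem therefore does not yet provide an asymptotically exact interval.

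Later work has concentrated on upper bounds for the variance. Xu and Yap (2024) use covariates to shrink the cluster variance. Fang and Ridder (2025) obtain a central limit theorem and a sharp variance bound when whole clusters are assigned to treatment. For known designs, Aronow and Samii (2017) and Klosin and Roth (2026) weight products of outcomes by inverse joint observation probabilities. Klosin and Roth also give sufficient conditions for their estimator to be consistent for an upper bound. Our use of pairs of units comes from this line of work. Here, however, the assignment distribution is unknown, the probability of a treated–control pair within a cluster may vanish at any rate, and we seek conditions that are also necessary.

This article makes four contributions. The first is a central limit theorem under a single condition. It allows unbalanced clusters, sparse sampling within clusters, weak clustering and vanishing heterogeneity, and its error bound has the optimal order.

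The second is a feasible version of that theorem. We construct a variance estimator that uses only the data and $q$. Suppose that assignment stays away from perfect clustering and $v$ stays away from zero. Then the estimator is consistent under the same single condition, apart from the unit-level term known since Neyman (1923). We give its rate for all other assignment distributions as well.

The third is a lower bound for all variance estimators, including those that know the design. It shows that our rate is minimax, and it yields the necessary and sufficient condition in the abstract. Large samples within clusters are not needed: two observations per cluster on average can be enough.

The fourth is a negative answer to the question of whether CCV and TSCB are valid under the hypotheses of the AAIW theorem.

## 2. The Framework

We use the setting of AAIW. All quantities depend on an index $k\to\infty$, which we suppress.

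### 2.1. A Sequence of Populations

A population has $n$ units in $M$ clusters of sizes $n_1,\dots,n_M$, and $\bar n=n/M$. We write $i\in m$ if unit $i$ is in cluster $m$. The potential outcomes $y_i(1),y_i(0)$ are nonrandom and uniformly bounded. The estimand is $\tau=n^{-1}\sum_i\{y_i(1)-y_i(0)\}$.

### 2.2. Sampling and Assignment

Clusters are sampled independently with probability $q>0$. Units in sampled clusters are then sampled independently with probability $p>0$. The two inclusion indicators are $Q_m$ and $R_i$. Let

$$N_m=\sum_{i\in m}R_i,\qquad N=\sum_mN_m,\qquad \bar N=npq,\qquad L=1+p\max_m n_m .$$

Independently of sampling, the clusters draw independent assignment probabilities $A_m\in[0,1]$, each distributed as $A$. Given these, the treatments $W_i$ are independent, with $\Pr(W_i=1\mid A_m)=A_m$ for $i\in m$. We observe $Y_i=y_i(W_i)$, $W_i$ and the cluster of each sampled unit. A cluster is *mixed* if its sample contains both treated and control units.

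The mean $\mu$ of $A$ is bounded away from zero and one, and its variance is $\sigma^2$. Let $\beta=E[A(1-A)]=\mu(1-\mu)-\sigma^2$. Assignment is perfectly clustered when $\beta=0$.

We call a sequence of designs *regular* if all $n_m\ge2$ and

$$Mq\to\infty,\quad \liminf p\min_mn_m>0,\quad \limsup\frac{\max_mn_m}{\min_mn_m}<\infty,\quad \liminf\max(1-q,\sigma^2)>0.$$

The four displayed conditions are those of AAIW for clustered designs. Theorems 1 and 2 do not require regularity.

The letters $c,C$ denote positive constants that depend only on the uniform bounds assumed. The relation $\asymp$ means equality up to such constants. Proofs are in the Appendix.

## 3. The Least Squares Estimator and its Variance

Let $\hat\tau$ be the difference between the treated and control sample means, with an empty mean set to zero. Let $u_i(w)$ be $y_i(w)$ minus its population mean, and define

$$a_i=\frac{u_i(1)}{\mu},\qquad b_i=\frac{u_i(0)}{1-\mu},\qquad d_i=\mu a_i-(1-\mu)b_i,\qquad g_i=a_i+b_i .$$

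Population cluster means are written $\bar a_m,\bar b_m,\bar d_m,\bar g_m$. With $v^{\rm robust}=n^{-1}\sum_i\{\mu a_i^2+(1-\mu)b_i^2\}$, the AAIW variance can be written as

$$v=v^{\rm robust}-\frac{pq}{n}\sum_id_i^2+\frac pn\sum_m\sum_{i\ne j\in m}\{(1-q)d_id_j+\sigma^2g_ig_j\}.\tag{1}$$

Let

$$D=\frac pn\sum_mn_m^2\bar d_m^{\,2},\qquad G=\frac pn\sum_mn_m^2\bar g_m^{\,2},\qquad v_B=(1-q)D+\sigma^2G .$$

The term $v_B$ is the between-cluster part of $v$. We call a sequence of populations *nondegenerate* if $\liminf v_B/L>0$. For regular designs this is, up to passing to subsequences, the heterogeneity condition of AAIW. It forces $v\asymp L$.

### 3.1. Large $k$ Distribution

Set $\kappa=1$ if $q<1$. If $q=1$, set $\kappa=E(A-\mu)^4/\sigma^2$, with $0/0=0$. Thus $\sigma^2\le\kappa\le1$. Define

$$h^2=\frac{L(1+\kappa L)}{\bar N},\qquad \varepsilon=\frac h{\sqrt v}.$$

Here $L/\bar N$ is roughly the sample share of the largest cluster, and $1+\kappa L$ bounds the order of $v$.

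**Theorem 1.** *If $v>0$, then*

$$\sup_z\Big|\Pr\big(\sqrt N(\hat\tau-\tau)/\sqrt v\le z\big)-\Phi(z)\Big|\le C\varepsilon .$$

*The order of the bound cannot be improved.*

For regular designs and nondegenerate populations, $\varepsilon\asymp(Mq)^{-1/2}$. In regular designs, Theorem 1 gives normality as soon as $v$ is large relative to $L/(Mq)$, whereas AAIW require $v\asymp L$. They treat the case $q=1$, $\sigma^2=0$ separately. That case follows by making each unit its own cluster.

### 3.2. What the Robust and Cluster Variances Miss

Let $\bar W$ be the treated fraction of the sample and $\hat U_i$ the least squares residual. Put $\hat X_i=\hat U_i/\bar W$ for treated units and $\hat X_i=\hat U_i/(1-\bar W)$ for controls. The conventional estimators are

$$\hat V^{\rm robust}=\frac1N\sum_iR_i\hat X_i^2,\qquad \hat V^{\rm cluster}=\frac1N\sum_m\Big(\sum_{i\in m}R_i(2W_i-1)\hat X_i\Big)^2 .$$

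They estimate $v^{\rm robust}$ and $v^{\rm cluster}=v+qD$. As AAIW observe, $v$ is affine in $q$. Rearranging (1) gives

$$v^+:=v+\frac{pq}n\sum_id_i^2=(1-q)v^{\rm cluster}+q\,(v^{\rm robust}+\sigma^2\Gamma),\qquad \Gamma=\frac pn\sum_m\sum_{i\ne j\in m}g_ig_j.\tag{2}$$

The difference $v^+-v$ is Neyman's term. It is at most $Cpq$, while the excess $qD$ of the cluster variance can be of order $qL$. By (2), it remains to estimate $\sigma^2\Gamma$.

## 4. A New Variance Estimator

There are two difficulties. First, the products $a_ib_j$ in $\Gamma$ are seen only in mixed clusters, and the probability of being mixed is an unknown function of cluster size. We handle this by comparing clusters on subsamples of a common size, which makes their treatment counts exchangeable.

Second, $\bar g_m=\bar a_m+\bar b_m$ may be much smaller than its two parts. Estimating $\Gamma$ in separate pieces then loses the cancellation, while estimating it jointly needs several units in each arm. We compute both versions and let the treatment counts choose between them.

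### 4.1. Construction

Let $\Pi=\sum_mN_m(N_m-1)$ and

$$\hat\sigma^2=\frac1\Pi\sum_m\sum_{i\ne j\in m}R_iR_j(W_i-\bar W)(W_j-\bar W),$$

with $\hat\sigma^2=0$ if $\Pi=0$. Below, $t\in\mathcal T=\{1,2,4,\dots\}$ is a trial value for the variance.

**Step 1: Size classes.** For $\ell=2,4,8,\dots$, let $\mathcal C_\ell$ be the set of clusters with $\ell\le N_m<2\ell$, and let $J_\ell=|\mathcal C_\ell|$. In each such cluster, retain $\ell$ sampled units at random. Let $B_m$ be the number of treated units retained, and $T_m=\min(B_m,\ell-B_m)$. Let $P^{11}_m,P^{10}_m,P^{00}_m$ be the averages of $\hat X_i\hat X_j$ over treated–treated, treated–control and control–control pairs of distinct retained units.

**Step 2: Weights.** Define

$$w^{11}_m=\frac{B_m(B_m-1)}{\ell(\ell-1)},\qquad w^{10}_m=1\{T_m\ge1\},\qquad w^*_m=1\{T_m\ge2\}\min\Big(1,\frac{tT_m^2}{\ell}\Big).$$

Define $w^{00}_m$ like $w^{11}_m$, with $\ell-B_m$ in place of $B_m$. With sums over $\mathcal C_\ell$, and omitting terms of zero weight, let

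$$\mathcal A(w,P)=J_\ell\,\frac{\sum w_mN_m(N_m-1)P_m}{\sum w_m}.$$

**Step 3: Two estimates for each class.** The *joint* estimate and its information are

$$\mathcal A(w^*,P^{11}+2P^{10}+P^{00}),\qquad I^{\rm joint}=\sum w_m^* .$$

The *separate* estimate is $\mathcal A(w^{11},P^{11})+2\mathcal A(w^{10},P^{10})+\mathcal A(w^{00},P^{00})$, with information

$$I^{\rm sep}=\min(1,\,1-q+t/\ell)\cdot\min\Big(\sum w^{11}_m,\sum w^{10}_m,\sum w^{00}_m\Big).$$

If both information values are below one, the class contributes zero. Otherwise it contributes the estimate with the larger value, taking the joint one in a tie. Let $\hat\Gamma_t$ be the sum of the contributions divided by $N$, and let

$$\hat V(t)=(1-q)\hat V^{\rm cluster}+q\,(\hat V^{\rm robust}+\hat\sigma^2\hat\Gamma_t).$$

**Step 4: Choice of $t$.** Let $\hat t$ be the largest $t\in\mathcal T$ with $\hat V(t)\ge t$, or $1$ if there is none. This search is in the spirit of Lepski (1990). The estimator is

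$$\hat V=\operatorname{median}\big\{(1-q)\hat V^{\rm cluster},\ \hat V(\hat t),\ \hat V^{\rm cluster}\big\}.$$

We also define a version that reverts to the cluster variance when information is scarce. Let $I_\ell(t)=\max(1,I^{\rm joint},I^{\rm sep})$, $e_\ell=J_\ell\ell^2/N$, and

$$\mathcal E(t)=\sum_\ell\big\{e_\ell\min(t,e_\ell)/I_\ell(t)\big\}^{1/2}.$$

Fix any positive sequence $\zeta\to0$. Set $\hat V^{\rm safe}=\hat V$ if $\mathcal E(\hat t)\le\zeta\hat t$, and $\hat V^{\rm safe}=\hat V^{\rm cluster}$ otherwise.

### 4.2. Large $k$ Properties

Let $\Lambda=LA(1-A)$ and

$$\iota(t)=E\Big[\frac{\Lambda}{1+\Lambda}\min\Big\{1,\ 1-q+\frac tL(1+\Lambda)^2\Big\}\Big].$$

This is an effective fraction of mixed clusters. For $t\ge1$, it satisfies $\iota(t)\ge4\beta/5$. We read $\varepsilon/0$ as $\infty$.

**Theorem 2.** *Suppose $\varepsilon\to0$ and $\liminf v>0$. Let $r=\varepsilon+q\min\{1,\varepsilon/\sqrt{\iota(v)}\}$.*

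*(a) If $r\to0$, then $\hat V=\min(v^+,v^{\rm cluster})\{1+O_p(r)\}$. Consequently,*

$$\hat V/v=1+O_p(r+pq/v).$$

*If also $pq/v\to0$, then $\sqrt N(\hat\tau-\tau)/\hat V^{1/2}\to N(0,1)$ in distribution.*

*(b) Whether or not $r\to0$, we have $\hat V^{\rm safe}/v\ge1-o_p(1)$, so normal intervals based on $\hat V^{\rm safe}$ are asymptotically valid. If $L/\sqrt{\bar Nv\,\iota(v)}=o(\zeta)$, then $\Pr(\hat V^{\rm safe}=\hat V)\to1$.*

If $\beta$ is bounded away from zero, then $r\asymp\varepsilon$, so part (a) needs no further condition. The cluster sizes are unrestricted, and $A$ may have atoms at zero and one.

## 5. Limits to Variance Estimation

Consider a regular design and let $1\le t\le L$. Let $\mathcal P(t)$ be the set of populations with outcomes in $[-1,1]$ and $t/C_1\le v_B\le v\le C_1t$. Define $\varepsilon_t=h/\sqrt t$ and

$$\bar\iota(t)=\min\Big\{E\frac{\Lambda}{1+\Lambda},\ \Big(1-q+\frac tL\Big)E[\Lambda(1+\Lambda)]\Big\},$$

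$$\rho=\varepsilon_t+\frac{pq}t+q\min\Big\{1,\frac{\varepsilon_t}{\sqrt{\bar\iota(t)}}\Big\}.$$

Note that $\iota(t)\le\bar\iota(t)$.

**Theorem 3.** *There are constants $c,C_1,C_2$ with the following property. If $\varepsilon_t\to0$ and $\rho\ge C_2\sqrt q\,\varepsilon_t$, then for large $k$ every estimator $\tilde V$ satisfies*

$$\sup_{\mathcal P(t)}\Pr\big(|\tilde V/v-1|\ge c\rho\big)\ge c .$$

*The estimator may be randomized, and it may use $p$, $q$, the cluster sizes and the law of $A$.*

Theorems 2 and 3 together give a complete answer under the hypotheses of AAIW for clustered designs.

**Corollary.** *Fix a regular sequence of designs, and let $K$ be the expected number of mixed clusters. The following are equivalent.*

1. *Some estimator satisfies $\tilde V/v\to1$ in probability for every nondegenerate sequence of populations.*
2. *The estimator $\hat V$ has this property.*
3. *$q/\bar n\to0$ and $q/(1+K)\to0$.*

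*When they hold, $\sqrt N(\hat\tau-\tau)/\hat V^{1/2}\to N(0,1)$ for every such sequence, and*

$$\frac{\hat V}{v}=1+O_p\Big(\frac1{\sqrt{Mq}}+\frac q{\bar n}+\frac q{\sqrt{1+K}}\Big).$$

The bounds also match beyond the nondegenerate case, in two senses.

First, the rate in Theorem 2 is minimax at every level of $\iota$. Take any $\iota_0\in[0,1]$ and assume without loss of generality that $C_2\ge2$. Let $A$ equal $1/2$ with probability $\iota_0/C_2^4$, and let it equal zero or one with equal probabilities otherwise. Then $\iota(t)\asymp\bar\iota(t)\asymp\iota_0$. The condition $\rho\ge C_2\sqrt q\,\varepsilon_t$ holds for large $k$, through the first term of $\rho$ if $q\le C_2^{-2}$ and through the third term otherwise. So whenever the rate of Theorem 2 tends to zero, it is also a lower bound for this design.

Second, for a given law of $A$, we have $\iota(t)\asymp\bar\iota(t)$ in each of these cases:

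- $t\asymp L$;
- $q$ is bounded away from one;
- $\beta$ is bounded away from zero;
- $\Lambda$ is uniformly bounded;
- $q=1$ and the nonzero values of $\Lambda$ have a common order.

The list covers every law of $A$ that does not change with $k$. In these cases, provided $\varepsilon_t\to0$, the estimator $\hat V$ is consistent on $\mathcal P(t)$ whenever any estimator is.

## 6. The CCV and TSCB Estimators

We recall the two proposals of AAIW in the cases we need.

For $p=q=1$, CCV splits the sample using fair indicators $Z_i$ with sample mean $\bar Z$. The units with $Z_i=0$ give a least squares intercept $\hat\alpha^*$, a slope $\hat\tau^*$, and within-cluster differences in means $\hat\tau_m^*$. If an arm is missing, $\hat\tau^*_m$ is set to $\hat\tau^*$. For $i\in m$, let

$$f_i=(W_i-\bar W)(Y_i-\hat\alpha^*-\hat\tau^*W_i)-(\hat\tau_m^*-\hat\tau^*)\bar W(1-\bar W).$$

The estimator, possibly averaged over a fixed number of splits, is

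$$\hat V^{\rm CCV}=\frac{\sum_m\big\{(\sum_{i\in m}Z_if_i)^2-(1-\bar Z)\sum_{i\in m}Z_if_i^2\big\}}{N\bar W^2(1-\bar W)^2\bar Z^2}.$$

For $q=1$, TSCB draws $A_m^*$ independently for each cluster from the observed cluster treatment fractions. It then resamples $\lfloor N_mA_m^*\rfloor$ treated units and $\lfloor N_m(1-A_m^*)\rfloor$ controls within cluster $m$. Let $\hat V^{\rm TSCB}$ be $N$ times the bootstrap variance of $\hat\tau$.

**Proposition.** *Let $q=1$, let $M\to\infty$ be even, and let all $n_m=M$. Take signs $s_m=\pm1$ that sum to zero.*

*(a) Let $p=1$. Let $A=0$ with probability $\theta\in(0,1)$ and $A=1/2$ otherwise. If $y_i(1)=s_m$ and $y_i(0)=0$ for $i\in m$, then $\hat V^{\rm CCV}/v\to\theta$ in probability.*

*(b) Let $p=M^{-1/2}$ and $A=1/2$. If $y_i(1)=s_m$ and $y_i(0)=-s_m$ for $i\in m$, then $\hat V^{\rm TSCB}/v\to0$ in probability.*

*In both cases the central limit theorem of AAIW applies, and $\hat V/v\to1$ in probability.*

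In (a), the nominal 95 percent interval has limiting coverage $2\Phi(1.96\sqrt\theta)-1$. For $\theta=0.1$, this is the 46 percent of the introduction. AAIW caution that their estimators need many units of each kind per cluster and may otherwise be conservative. Part (a) shows that the error can have the opposite sign. In (b), every cluster does have many units of each kind. The bootstrap fails there because it holds the random sizes $N_m$ fixed.

## 7. Implications for Practice

When a small fraction of the clusters is sampled, the cluster variance is already adequate. Otherwise, in the setting of the Corollary, the relevant count is the number of mixed clusters. If it is large and the population clusters are large, the excess in the cluster variance can be removed, even when no single cluster's treatment effect can be estimated well. If it is bounded, no procedure estimates $v$ consistently, and a variance bound is the natural substitute.

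CCV should not be relied on when some clusters have only one arm. TSCB should not be relied on when units are subsampled, assignment is nearly unclustered, and effects differ greatly across clusters.

## 8. Conclusion

We have weakened the conditions of the AAIW theorem for least squares, made the theorem feasible, and characterized when its variance can be estimated.

Some questions remain. The condition $\varepsilon\to0$ cannot be dropped, but it is not necessary for every individual population. Our lower bound concerns regular designs. For a given sequence of assignment laws, $\iota$ and $\bar\iota$ can differ in order when $q\to1$, $v/L\to0$ and $\beta\to0$ all hold, and we do not determine the best rate in that case. We retain bounded outcomes and do not treat the fixed effect estimator. We have not studied the finite-sample performance of $\hat V$.

# Appendix

## A.1. Setting and notation

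An *array* is any nonrandom, uniformly bounded collection $x=(a_i,b_i)_{i\le n}$, not necessarily centered. The formulas of Section 3 define $d_i,g_i,v,D,G,v_B,\Gamma$ for any array. When no array is indicated, we mean the one in Section 3. Put

$$X_i=W_ia_i+(1-W_i)b_i,\qquad S_m=\sum_{i\in m}R_i(2W_i-1)X_i,\qquad \lambda_m=pn_m .$$

Since $E[(2W_i-1)X_i\mid A_m]=d_i+(A_m-\mu)g_i$, we have

$$E[S_m\mid Q_m,A_m]=Q_m\lambda_m\{\bar d_m+(A_m-\mu)\bar g_m\},\tag{A.1}$$

$$ES_m^2=pq\sum_{i\in m}\{\mu a_i^2+(1-\mu)b_i^2\}+p^2q\sum_{i\ne j\in m}(d_id_j+\sigma^2g_ig_j).$$

It follows that

$$\bar Nv=\sum_m\operatorname{var}S_m,\qquad \bar Nv^{\rm cluster}=\sum_m ES_m^2,\qquad \bar Nv_B=\sum_m\operatorname{var}E[S_m\mid Q_m,A_m].$$

Also $(ES_m)^2\le qES_m^2$, because $S_m=Q_mS_m$. Hence

$$v_B\le v,\qquad (1-q)v^{\rm cluster}\le v\le v^{\rm cluster}.\tag{A.2}$$

We use the binomial moment bound $EN_m^j\le Cq\lambda_m(1+\lambda_m)^{j-1}$ for $1\le j\le4$.

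**Lemma A.1.** *For every array, $\operatorname{var}S_m\le Cq\lambda_m(1+\kappa L)$ and $E(S_m-ES_m)^4\le C\bar Nh^2\operatorname{var}S_m$.*

*Proof.* Given $(Q_m,A_m)$, the sum $S_m$ has independent bounded terms and variance $s^2\le CQ_m\lambda_m$. Its conditional fourth central moment is at most $Cs^2+3s^4\le CLs^2$.

It remains to consider the conditional mean (A.1). If $q<1$, it is bounded by $CQ_m\lambda_m$ and $\kappa=1$. If $q=1$, its centered version is $\lambda_m\bar g_m(A_m-\mu)$. In both cases its variance is at most $Cq\kappa\lambda_m^2$, and its fourth central moment is at most $C\kappa L^2$ times its variance. Combining the two parts proves the lemma. ∎

Let $\delta=(L/\bar N)^{1/2}$ and $\eta=h/\sqrt L$. The lemma gives $v\le C(1+\kappa L)$, so

$$\eta\le\sqrt2\,\delta\le C\varepsilon,\qquad \sigma L/\sqrt{\bar N}\le h.\tag{A.3}$$

## A.2. Large $k$ distribution

We use the following consequence of Theorem 2.1 of Chen and Shao (2007). Let $\xi_m$ be centered functions of independent random elements, with $\sum E\xi_m^2=1$. Let $\Delta$ be a function of all the elements, and let $\Delta_m$ be a function of all but the $m$th. Then

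$$\sup_z\Big|\Pr\Big(\sum_m\xi_m+\Delta\le z\Big)-\Phi(z)\Big|\le6.1\sum_mE|\xi_m|^3+(E\Delta^2)^{1/2}+\Big\{\sum_mE(\Delta-\Delta_m)^2\Big\}^{1/2}.\tag{A.4}$$

*Proof of Theorem 1.* We may assume $\varepsilon\le1$. Let $Z$ be the centered version of

$$\bar N^{-1}\sum_iR_i\big(W_iu_i(1),\ (1-W_i)u_i(0),\ W_i,\ 1-W_i\big).$$

Write $Z=\sum_mZ^m$, a sum of independent centered cluster terms. Each coordinate is covered by Lemma A.1, so

$$\sum_m E|Z^m|^2\le C\eta^2,\qquad \sum_m E|Z^m|^4\le C\eta^4\delta^2\le C\eta^4,\qquad E|Z|^4\le C\eta^4 .$$

When $|Z|\le c$, we have $\sqrt{N/\bar N}\,(\hat\tau-\tau)=f(Z)$, where

$$f(z)=\sqrt{1+z_3+z_4}\,\Big(\frac{z_1}{\mu+z_3}-\frac{z_2}{1-\mu+z_4}\Big).$$

The linear part of $f(Z)$ is $\sum_m(S_m-ES_m)/\bar N$. Multiplying the remainder by a smooth cutoff gives a function $f_2$ that agrees with it for $|z|\le c$. This function has a globally bounded Hessian, and it vanishes with its gradient at zero. The event $|Z|>c$ has probability at most $C\eta^2\le C\varepsilon$.

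Apply (A.4) with

$$\xi_m=\frac{S_m-ES_m}{\sqrt{\bar Nv}},\qquad \Delta=\sqrt{\bar N/v}\,f_2(Z),\qquad \Delta_m=\sqrt{\bar N/v}\,f_2(Z-Z^m).$$

Lemma A.1 and the Cauchy–Schwarz inequality give $E|\xi_m|^3\le C\varepsilon E\xi_m^2$. Moreover, $|f_2(Z)|\le C|Z|^2$ and

$$|f_2(Z)-f_2(Z-Z^m)|\le C|Z^m|\,(|Z-Z^m|+|Z^m|).$$

By independence, the last two terms of (A.4) are at most $C\sqrt{\bar N/v}\,\eta^2\le C\varepsilon$.

For sharpness, take $p=q=1$, equal cluster sizes, and $A$ a fair Bernoulli variable. Let both potential outcomes equal $1$ in $J/2$ clusters, $-1$ in $J/2$ clusters, and zero elsewhere. Then $v=4J\bar n/M$ and $\varepsilon\asymp J^{-1/2}$. The law of $\hat\tau-\tau$ has an atom at zero of mass at least $2^{-J}\binom J{J/2}\ge c\varepsilon$. ∎

## A.3. Estimation of the variance

Throughout this section, $\varepsilon\to0$ and $v\ge c$. Thus $N/\bar N=1+O_p(\eta)$ and $v^+\asymp v$. Each of $h\sqrt v$, $h^2$, $\eta$ and $(1+h)\delta$ is $O(\varepsilon v)$.

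### A.3.1. A fixed array

For an array $x$, define $\hat\Gamma_t(x)$ by using $X_i$ in place of $\hat X_i$. Let $\gamma_m$ be the average of $g_ig_j$ over distinct $i,j\in m$, with $\gamma_m=0$ if $n_m=1$. Then $|\gamma_m-\bar g_m^2|\le C/n_m$. Put

$$\Gamma_N(x)=\frac1N\sum_mN_m(N_m-1)\gamma_m,\qquad \Psi(x)=\frac1N\sum_mN_m^2\{(1-q)\bar d_m^{\,2}+\bar g_m^{\,2}\}.$$

Let $\mathcal F$ be generated by all the $N_m$ and by the *unordered* list of the $B_m$ in each class. The information values and $\mathcal E(t)$ are $\mathcal F$-measurable.

Given the $N_m$, the $B_m$ are independent, and they are identically distributed within a class. Given $\mathcal F$, they are therefore allocated within each class by a uniform permutation. Given all $N_m$ and $B_m$, the retained treated and control sets are uniformly random disjoint subsets of the population cluster, independently across clusters.

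**Lemma A.2.** *For every array and $t\ge1$,*

$$E\big[\{\hat\Gamma_t(x)-\Gamma_N(x)\}^2\mid\mathcal F\big]\le C\,\mathcal E(t)^2\{1+\Psi(x)/t\}.$$

*Proof.* Fix a class, and write $J=J_\ell$, $c_m=N_m(N_m-1)$ and $\Sigma=\sum w_m>0$. Suppose that, given the counts and $w_m>0$, a statistic $P_m$ has mean $z_m$ not depending on $B_m$. Suppose also that $w_mE[P_m^2\mid\text{counts}]\le\phi_m$ and $z_m^2\le\phi_m$, with $\phi_m$ not depending on $B_m$. Write

$$\mathcal A(w,P)-\sum c_mz_m=\frac J\Sigma\sum w_mc_m(P_m-z_m)+\Big(\frac J\Sigma\sum w_mc_mz_m-\sum c_mz_m\Big).$$

Since $E[w_m\mid\mathcal F]=\Sigma/J$, the first term has conditional second moment at most $(J/\Sigma)\sum c_m^2\phi_m$. The second term is a centered linear permutation statistic. It vanishes if $J=1$. Otherwise its variance is at most

$$\frac{J^2}{\Sigma^2(J-1)}\sum w_m^2\sum c_m^2z_m^2\le\frac{2J}\Sigma\sum c_m^2\phi_m .$$

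Thus

$$E\Big[\Big(\mathcal A(w,P)-\sum c_mz_m\Big)^2\Bigm|\mathcal F\Big]\le\frac{CJ\ell^4}{\Sigma}\sum\phi_m.\tag{A.5}$$

Let $\tilde a,\tilde b$ be the retained treated and control means in a cluster. Hoeffding's (1963) inequality, which also holds without replacement, gives $E(\tilde a-\bar a_m)^4\le C/B_m^2$ given the counts, and likewise for $\tilde b$. Also,

$$P^{11}=\tilde a^2+O(1/B_m),\qquad P^{10}=\tilde a\tilde b,\qquad P^{00}=\tilde b^2+O(1/(\ell-B_m)).$$

Their means are the population averages of $a_ia_j$, $a_ib_j$ and $b_ib_j$ over distinct units in the cluster.

For the joint estimate, $z_m=\gamma_m$ and the second moment is at most $C(\bar g_m^4+T_m^{-2})$. We may therefore take $\phi_m=C\min(1,\bar g_m^2+t/\ell)$.

For each part of the separate estimate, we may take $\phi_m=C(\bar a_m^2+\bar b_m^2+1/\ell)$. For $P^{11}$, this follows from $w_m^{11}\le(B_m/\ell)^2$, and $P^{00}$ is symmetric. For $P^{10}$, one factor is a mean of at least $\ell/2$ units and the other is bounded. Finally, $\bar a_m^2+\bar b_m^2\le C(\bar d_m^{\,2}+\bar g_m^2)$, since $a_i=d_i+(1-\mu)g_i$ and $b_i=\mu g_i-d_i$.

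By (A.5) and the definitions of the information values, the conditional mean squared error of the class contribution is at most

$$\frac{CJ\ell^4}{I_\ell(t)}\sum_{m\in\mathcal C_\ell}\min\{1,\ (1-q)\bar d_m^{\,2}+\bar g_m^2+t/\ell\}\le CN^2\,\frac{e_\ell\min(e_\ell,\Psi+t)}{I_\ell(t)}.$$

This also holds when the contribution is zero, because then $I_\ell(t)=1$ and $(\sum c_m\gamma_m)^2\le J\sum c_m^2\gamma_m^2$. Minkowski's inequality over the classes completes the proof. ∎

**Lemma A.3.** *For nonrandom $t\ge1$ with $\iota(t)>0$, we have $\mathcal E(t)=O_p\big(L\sqrt{t/(\bar N\iota(t))}\big)$.*

*Proof.* Condition on the $N_m$. If $\Sigma$ is a sum of independent $[0,1]$ variables, Chebyshev's inequality gives

$$E[1/\max(1,\Sigma)]\le2/E\Sigma+\Pr(\Sigma<E\Sigma/2)\le6/E\Sigma .$$

Apply this to $I^{\rm joint}$ and to each of the three scaled sums in $I^{\rm sep}$. Since $Ew^{11}_m\ge\mu^2$ and $Ew_m^{00}\ge(1-\mu)^2$, we obtain

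$$E\frac1{I_\ell(t)}\le\frac C{J_\ell\iota_\ell},\qquad \iota_\ell=E\big[1\{T_m\ge1\}\min(1,\,1-q+tT_m^2/\ell)\big].$$

Given $A_m=A$, let $y=\ell A(1-A)$. Since $T_m\ge B_m(\ell-B_m)/\ell$, its mean is at least $y/2$. It is at most the count in the less likely arm, so its second moment is at most $2y+4y^2$. For $y>0$, the Paley–Zygmund inequality gives $T_m\ge\max(1,y/4)$ with probability at least $cy/(1+y)$. Hence

$$\iota_\ell\ge c\,E\min\Big\{\frac y{1+y},\ (1-q)\frac y{1+y}+tA(1-A)(1+y)\Big\}.$$

The expectation is nondecreasing in $\ell$, its ratio to $\ell$ is nonincreasing, and it equals $\iota(t)$ at $\ell=L$. So $\iota_\ell\ge c\min(1,\ell/L)\iota(t)$. By Jensen's inequality, the conditional mean of $\mathcal E(t)$ is at most

$$\frac C{\sqrt{N\iota(t)}}\Big(\sum_{\ell<4L}\sqrt{t\ell L}+\sum_{\ell\ge4L}\ell\sqrt{e_\ell}\Big).$$

The first sum is geometric and is at most $CL\sqrt t$. For the second, the bound $E[N_m\exp(N_m-1)]\le q\lambda_m\exp(2L)$ gives $E[Ne_\ell]\le C\bar N\ell\exp(-\ell/2)$ for $\ell\ge4L$. The second sum is therefore $O_p(1)$. ∎

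### A.3.2. The assignment variance

**Lemma A.4.** *We have $\sqrt{\Pi/N}\,|\hat\sigma^2-\sigma^2|=O_p\big(\sigma h+(1+h)\bar N^{-1/2}\big)$.*

*Proof.* We work on the event $\Pi>0$. Let $H^2=\sum_mN_m^41\{N_m\ge2\}/\Pi$. We first show that $H=O_p(L)$. Factorial moments give $E\sum_mN_m^41\{N_m\ge2\}\le CL^2E\Pi$, which also bounds $\operatorname{var}\Pi$. Along a subsequence where $E\Pi/L^2\to\infty$, we have $\Pi/E\Pi\to1$ in probability, and Markov's inequality applies. Along a subsequence where $E\Pi/L^2$ is bounded, $H^2\le2\Pi=O_p(L^2)$.

Let $\Omega_m=\sum_{i\in m}R_i(W_i-\mu)$. Given the $N_m$, these variables are independent and centered, with

$$E\Omega_m^2\le\sigma^2N_m^2+N_m,\qquad E\Omega_m^4\le C(\sigma^2\kappa N_m^4+N_m^2).$$

Define $\tilde\sigma^2$ like $\hat\sigma^2$, with $\mu$ in place of $\bar W$. Its conditional mean is $\sigma^2$. The numerator term for cluster $m$ is at most $\Omega_m^2+N_m$ in absolute value, and it is zero if $N_m<2$. So the conditional variance of $\tilde\sigma^2$ is at most $C(\sigma^2\kappa H^2+1)/\Pi$, which gives

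$$\sqrt{\Pi/N}\,|\tilde\sigma^2-\sigma^2|=O_p(\sigma h+\bar N^{-1/2}).$$

Next, $\hat\sigma^2-\tilde\sigma^2=(\bar W-\mu)(\bar W-\mu-2\tilde\Omega)$, where $\tilde\Omega=\sum_m(N_m-1)\Omega_m/\Pi$. The conditional variance of $\tilde\Omega$ is at most $(\sigma^2H^2+2H)/\Pi$. Also $\bar W-\mu=O_p(\sigma\delta+\bar N^{-1/2})$ and $\Pi/N=O_p(L)$. It follows that $\sqrt{\Pi/N}\,|\bar W-\mu-2\tilde\Omega|=O_p(h)$. Multiplying by $|\bar W-\mu|$ finishes the proof. ∎

### A.3.3. Proof of Theorem 2

*The estimated array.* For $\theta\in\mathbb R^4$, let $x^\theta$ have entries

$$\big(a_i+\eta(\theta_1a_i+\theta_2),\ \ b_i+\eta(\theta_3b_i+\theta_4)\big).$$

The vector $Z$ of Section A.2 is $O_p(\eta)$. Hence, with probability tending to one, the $\hat X_i$ are the observed entries of $x^{\hat\theta}$ for some $\hat\theta=O_p(1)$.

*The conventional estimators.* Lemma A.1, applied to the array $(a_i^2,-b_i^2)$, gives $\hat V^{\rm robust}=v^{\rm robust}+O_p(\eta)$. The same lemma gives

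$$\operatorname{var}(S_m^2)\le8(ES_m)^2\operatorname{var}S_m+2E(S_m-ES_m)^4\le C\bar Nh^2ES_m^2 .$$

Thus $\sum_mS_m^2/\bar N=v^{\rm cluster}+O_p(h\sqrt{v^{\rm cluster}})$. Replacing $X_i$ by $\hat X_i$ changes the square root of this average by at most $O_p(\eta)(\sum_m N_m^2/\bar N)^{1/2}=O_p(h)$. Therefore

$$\hat V^{\rm cluster}=v^{\rm cluster}\{1+O_p(\varepsilon)\}.\tag{A.6}$$

By (A.2), the error in $(1-q)\hat V^{\rm cluster}$ is $O_p(\varepsilon v)$.

*The correction term.* First fix $\theta\in\{-1,0,1\}^4$. Both $\sqrt D$ and $\sqrt G$ are seminorms of the array, and they change by $O(h)$ on passing to $x^\theta$. So $v_B(x^\theta)\le Cv$, and Markov's inequality gives $\sigma^2\Psi(x^\theta)=O_p(v)$. Since $\Gamma=G-(p/n)\sum_i g_i^2$,

$$\sigma^2|\Gamma(x^\theta)-\Gamma|\le C(h\sqrt v+h^2+\eta)\le C\varepsilon v .$$

The variable $N\Gamma_N(x^\theta)$ has mean $\bar N\Gamma(x^\theta)$. Its variance is at most

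$$\sum_m\gamma_m^2EN_m^4\le CL^2\sum_mq\lambda_m(1+\lambda_m)(\bar g_m^2+1/n_m)\le CL^2\bar N\{1+G(x^\theta)\},$$

where $\gamma_m$ and $\bar g_m$ refer to $x^\theta$. With (A.3), this yields $\sigma^2|\Gamma_N(x^\theta)-\Gamma|=O_p(\varepsilon v)$.

Now let $t_0\in\mathcal T$ be $\mathcal F$-measurable, with $t_0\ge v^+/4$. The function $\mathcal E(t)/\sqrt t$ is nonincreasing. Summing Lemma A.2 over $t\in\mathcal T$ gives

$$E\Big[\sum_{t\ge t_0}\frac{\sigma^4\{\hat\Gamma_t(x^\theta)-\Gamma_N(x^\theta)\}^2}{t^2}\Bigm|\mathcal F\Big]\le C\,\frac{\sigma^2\mathcal E(t_0)^2}{t_0^2}\Big(1+\frac{\sigma^2\Psi(x^\theta)}v\Big).$$

The weights and the choices in Step 3 do not depend on outcomes. So $\hat\Gamma_t(x^\theta)-\Gamma$ is a quadratic polynomial in $\theta$. By Lagrange interpolation, its absolute value at $\hat\theta$ is at most $C(1+|\hat\theta|)^2$ times its largest absolute value on $\{-1,0,1\}^4$. Hence

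$$\sup_{t\ge t_0}\frac{\sigma^2|\hat\Gamma_t-\Gamma|}t\le O_p(1)\Big\{\varepsilon+\frac{\sigma\mathcal E(t_0)}{t_0}\Big\}.$$

With probability tending to one, $|\hat\Gamma_t|\le C\Pi/N$ for all $t$. Also $\Pi/N=O_p(L)$ and $\sigma^2|\Gamma|\le Cv$. Lemma A.4 then gives, uniformly in $t$,

$$|\hat\sigma^2-\sigma^2||\hat\Gamma_t|\le O_p(1)\Big\{h\sqrt{\sigma^2|\hat\Gamma_t|}+(1+h)\delta\Big\}\le O_p(1)\big\{\varepsilon v+\sigma^2|\hat\Gamma_t-\Gamma|\big\}.$$

Combining these bounds with (2), we obtain

$$\sup_{t\ge t_0}\frac{|\hat V(t)-v^+|}t\le O_p(1)\Big\{\varepsilon+\frac{q\sigma\mathcal E(t_0)}{t_0}\Big\}.\tag{A.7}$$

*Part (a).* We argue along subsequences. If $\varepsilon>\sqrt{\iota(v)}$, then $r=\varepsilon+q$. The claim follows from (A.2), (A.6) and the median in Step 4.

Otherwise, let $t_1$ be the smallest element of $\mathcal T$ that is at least $v^+/4$. Then $t_1\asymp v$ and $\iota(t_1)\ge\iota(v)/4$. By Lemma A.3 and (A.3), the right side of (A.7) with $t_0=t_1$ is $O_p(r)$.

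The following statements hold with probability tending to one. If $t_1>1$, then $t_1<v^+/2$, so $\hat V(t_1)\ge t_1$. Thus $\hat t\ge t_1$ in all cases. If $\hat t>1$, then $\hat t\le\hat V(\hat t)\le v^++\hat t/2$. Thus $\hat t\le\max(1,2v^+)\le Cv$.

It follows from (A.7) that $\hat V(\hat t)=v^+\{1+O_p(r)\}$. Taking a median preserves a common relative error bound. The median of $(1-q)v^{\rm cluster}$, $v^+$ and $v^{\rm cluster}$ is $\min(v^+,v^{\rm cluster})$, which lies in $[v,v+Cpq]$. This proves the two rates, and Theorem 1 gives the limiting distribution.

*Part (b).* Let $t^*$ be the smallest $t\in\mathcal T$ with $\mathcal E(t)\le\zeta t$. The safe rule selects $\hat V$ exactly when $\hat t\ge t^*$. With $t_0=\max(t^*,t_1)$, the right side of (A.7) is $o_p(1)$.

Outside an event of vanishing probability, $\hat t\ge t^*$ implies $\hat t\ge t_0$. This is immediate if $t^*\ge t_1$, and otherwise it follows from $\hat V(t_1)\ge t_1$ as above. The argument for (a) then gives $\hat V\ge v\{1-o_p(1)\}$ on the event $\hat t\ge t^*$. On its complement, (A.6) gives the same bound for $\hat V^{\rm cluster}$.

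Under the additional condition, Lemma A.3 gives $\mathcal E(t_1)/t_1=o_p(\zeta)$. Hence $t^*\le t_1\le\hat t$ with probability tending to one. ∎

## A.4. The lower bound

We use Le Cam's method with two priors. For laws $\mathbb P_0,\mathbb P_1$, the two error probabilities of any test sum to at least $1/[2\{1+\chi^2(\mathbb P_1\|\mathbb P_0)\}]$ (Tsybakov, 2009, Lemmas 2.6 and 2.7). Recall that $1+\chi^2$ is multiplicative over independent components, and that revealing more information cannot decrease it.

Write $\mu_2=\mu(1-\mu)$ and $\omega=(p/n)\sum_m n_m(n_m-1)$. Regularity gives

$$\kappa\asymp1,\qquad p\le\omega\asymp L,\qquad \bar N\asymp MqL,\qquad \varepsilon_t^{-2}\asymp Mqt/L .$$

### A.4.1. Priors

The parameters are $s,\pi\in[0,1]$, $\phi\in(0,1]$ and $\varrho\in[0,1/4]$. Clusters are generated independently, and each is *active* with probability $s$.

An active cluster draws an angle $\Theta$ uniformly on the circle. It sets $\Theta'=\Theta$ with probability $1-\pi$, and $\Theta'=\Theta\pm\phi$ with probability $\pi/2$ each. It then sets $\xi=\frac12\cos\Theta$ and $\xi'=\frac12\cos\Theta'$. An inactive cluster has $\xi=\xi'=0$.

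Given $(\xi,\xi')$, the units independently draw signs $(z_i,z_i')$ with probabilities

$$\tfrac14\{(1+z\xi)(1+z'\xi')+\varrho zz'\},\qquad z,z'\in\{-1,1\}.$$

Set $y_i(1)=\mu z_i$ and $y_i(0)=-(1-\mu)z_i'$.

Let $v^\circ$ and $v_B^\circ$ be the values of $v$ and $v_B$ for the uncentered array $(z_i,-z_i')$. Let $\psi=\pi(1-\cos\phi)\le1/2$. Since $E\xi^2=s/8$ and $E\xi\xi'=s(1-\psi)/8$, formula (1) gives the prior mean

$$\begin{aligned}V:=Ev^\circ={}&1-pq\Big[1-2\mu_2+2\mu_2\Big\{\varrho+\frac{s(1-\psi)}8\Big\}\Big]\\&+\frac{s\omega}8\big\{(1-q)(1-2\mu_2\psi)+2\sigma^2\psi\big\}.\end{aligned}\tag{A.8}$$

The variable $v^\circ$ is a sum of independent terms in $[0,Cqh^2]$. So $\operatorname{var}v^\circ\le Cqh^2V$, and $E(\sqrt{v^\circ}-\sqrt V)^2\le Cqh^2$.

Let $\bar z,\bar z'$ be the population means of the signs. Since $\sqrt v$ is a seminorm of the array, centering changes it by at most $C\sqrt L(|\bar z|+|\bar z'|)$. The second moment of this change is at most $CL/M\le Cqh^2$. The same reasoning applies to $v_B$, so

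$$E(\sqrt v-\sqrt V)^2+E\big(\sqrt{v_B}-\sqrt{Ev_B^\circ}\big)^2\le Cq\,\varepsilon_t^2\,t.\tag{A.9}$$

Let $\vartheta=\min(1,1-q+t/L)$. Choose $\phi=1$ if the first term in $\bar\iota(t)$ attains the minimum, and $\phi=\sqrt\vartheta$ otherwise. The baseline prior has

$$s_0=\frac t{2L\vartheta}\le\frac12,\qquad \pi_0=\frac\vartheta{2\phi^2}\le\frac12,\qquad \varrho_0=0,$$

so $\psi_0\asymp\vartheta$. The alternative prior will have $s\in[s_0,2s_0]$ and $\pi\in[\pi_0,2\pi_0]$.

For both priors, (A.8) gives $V\le Ct$. Jensen's inequality gives

$$Ev_B^\circ\ge c\,s_0L\{1-q+\sigma^2\vartheta\}\ge ct .$$

By (A.9), for a suitable $C_1$, both priors give $\mathcal P(t)$ probability tending to one.

### A.4.2. Proof of Theorem 3

One of the three terms of $\rho$ is at least $\rho/3$. In each case we choose an alternative prior such that $|V_1-V_0|\ge c\rho t$ and the $\chi^2$ divergence between the laws of the data is at most $C$. These constants do not depend on $C_2$ once it is large.

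*Case 1: $pq/t\ge\rho/3$.* Take $\varrho=1/4$. No unit reveals both signs, so the law of the data is unchanged. By (A.8), $V$ changes by $pq\mu_2/2$.

*Case 2: $\varepsilon_t\ge\rho/3$.* Then $q\le9/C_2^2\le1/4$, so $s_0\asymp t/L$. Take $s=s_0(1+\varepsilon_t)$. By (A.8) and $\omega\ge p$, we have $\partial V/\partial s\ge\omega/32$. Hence $V_1-V_0\ge c\varepsilon_tt$.

Reveal which clusters are sampled and which of these are active. Given this information, the data do not depend on $s$. The divergence per cluster is at most $2qs_0\varepsilon_t^2\le C/M$.

*Case 3: $q\theta\ge\rho/3$, where $\theta=\min\{1,\varepsilon_t/\sqrt{\bar\iota(t)}\}$.* Then $\bar\iota(t)\le9q/C_2^2$. Since $\beta\le5\bar\iota(t)/4$, we have $\beta\le q\mu_2/2$ for large $C_2$. Take $\pi=\pi_0(1+\theta)$. By (A.8),

$$\frac{\partial V}{\partial\psi}=\frac{s_0}4\{pq\mu_2+\omega(q\mu_2-\beta)\}\ge c\,s_0qL,$$

so $V_1-V_0\ge cq\theta t$.

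To bound the divergence, reveal $A_m$, all sampling and treatment indicators, and whether the cluster is active. Also reveal the angle belonging to the more likely arm, breaking a tie in favor of treatment. The pair $(\Theta,\Theta')$ is exchangeable with uniform marginals, so the law of the revealed variables does not depend on $\pi$.

Only the outcomes in the other arm of an active sampled cluster remain informative. Their number $T'$ is binomial given $A_m$, with mean at most $2LA_m(1-A_m)$. Their conditional law is $(1-\pi)P+\pi P'$. Here $P$ is the product law at the revealed angle, and $P'$ is the equal mixture of the product laws at the two shifted angles. Since $1-\pi_0\ge\pi_0$, the conditional divergence is

$$\theta^2\pi_0^2\sum\frac{(P'-P)^2}{(1-\pi_0)P+\pi_0P'}\le2\theta^2\pi_0\,1\{T'\ge1\}\min\{1,\chi^2(P'\|P)\}.\tag{A.10}$$

Suppose first that the first term in $\bar\iota(t)$ attains the minimum. Then $\phi=1$ and $s_0\pi_0=t/(4L)$. Averaging (A.10) bounds the divergence per cluster by $Cq\theta^2(t/L)E[\Lambda/(1+\Lambda)]$.

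Otherwise $\phi^2=\vartheta$ and $\pi_0=1/2$. Let $\xi$ be the mean of a sign at the revealed angle. Let $\Delta_1,\Delta_2$ be independent copies of the change in this mean caused by a fair shift of $\pm\phi$. Direct calculation for independent signs gives

$$1+\chi^2(P'\|P)=E(1+U)^{T'},\qquad U=\frac{\Delta_1\Delta_2}{1-\xi^2}.$$

Now $|\Delta_1|\le\phi/2$ and $|E\Delta_1|\le\phi^2/4$. Hence $|U|\le\vartheta/3$ and $EU\le\vartheta^2/12$. If $T'\vartheta\le1$, then $(1+U)^{T'}\le1+T'U+(T'U)^2$. It follows that $\min\{1,\chi^2(P'\|P)\}\le(T'\vartheta)^2$ for every $T'$. Averaging (A.10) bounds the divergence per cluster by $Cq\theta^2(t/L)\vartheta\,E[\Lambda(1+\Lambda)]$.

For either choice of $\phi$, the divergence per cluster is at most $Cq\theta^2(t/L)\bar\iota(t)\le C/M$.

*Conclusion.* In all three cases the total divergence is bounded. So the error probabilities of any test between the two priors sum to at least a constant $c_0>0$. Also $\Delta:=|\sqrt{V_1}-\sqrt{V_0}|\ge c\rho\sqrt t$.

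By (A.9), under prior $j$ the event $|\sqrt v-\sqrt{V_j}|>\Delta/4$ has probability at most $Cq\varepsilon_t^2/\rho^2\le C/C_2^2$. Choose $C_2$ so that this is below $c_0/8$.

Consider the test that selects the $\sqrt{V_j}$ nearest to $\max(\tilde V,0)^{1/2}$. For a small enough constant $c'$, it is correct whenever the population is in $\mathcal P(t)$, $|\sqrt v-\sqrt{V_j}|\le\Delta/4$, and $|\tilde V/v-1|<c'\rho$. Hence, for large $k$, one of the priors gives probability at least $c_0/4$ to the event that the population is in $\mathcal P(t)$ and $|\tilde V/v-1|\ge c'\rho$. The supremum over $\mathcal P(t)$ is at least this large. ∎

### A.4.3. Proof of the Corollary

Given $A_m=A$, a sampled cluster is mixed with probability at most $\min(1,2\Lambda)$. For a lower bound, divide it into two parts of at least $n_m/3$ units each. The first part contains a sampled unit of the more likely arm with probability at least $c$. Independently, the second contains a sampled unit of the other arm with probability at least $1-e^{-c\Lambda}$. Thus

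$$K\asymp Mq\,E[\Lambda/(1+\Lambda)].$$

For nondegenerate populations, $v\asymp L$. Hence $\varepsilon\asymp\varepsilon_L\asymp(Mq)^{-1/2}$, $pq/v\asymp q/\bar n$, and $\iota(v)\asymp\bar\iota(L)\asymp K/(Mq)$. So $r+pq/v$, and $\rho$ at $t=L$, both have the order displayed in the Corollary.

This order tends to zero exactly when condition 3 holds. In that case, Theorem 2 gives condition 2 and the remaining claims, and condition 2 implies condition 1. If condition 3 fails, then $\rho$ is bounded away from zero along a subsequence, while $\varepsilon_L\to0$. Theorem 3 with $t=L$ then contradicts condition 1. ∎

## A.5. Calculations for Section 6

*Part (a).* Here $\mu=(1-\theta)/2$, $\sigma^2=\theta(1-\theta)/4$ and $g_i=s_m/\mu$. By (1), $v\sim M\theta/(1-\theta)$.

We have $\hat\alpha^*=0$. In probability, $\hat\tau^*\to0$, $\bar W\to\mu$ and $\bar Z\to1/2$. In clusters with $A_m=0$, every $f_i$ is zero. With probability tending to one, every other cluster has both arms among its units with $Z_i=0$. In those clusters $\hat\tau_m^*=s_m$, and

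$$f_i=(s_m-\hat\tau^*)(1-\bar W)(W_i-\bar W).$$

Hoeffding's inequality gives $\sum_{i\in m}Z_i(W_i-\bar W)=M\{\theta/4+o_p(1)\}$, uniformly over these clusters. There are $M\{1-\theta+o_p(1)\}$ of them, and $N=M^2$. The subtracted term in CCV contributes $O_p(1)$. Therefore

$$\frac{\hat V^{\rm CCV}}M\to\frac{(1-\theta)\theta^2}{4\mu^2}=\frac{\theta^2}{1-\theta}$$

in probability, which proves (a).

*Part (b).* Here $v=4(1-p)$. Put $\lambda=\sqrt M$ and $\varpi=(\log M/\lambda)^{1/2}$. By Chernoff bounds, with probability tending to one, all $N_m$ equal $\lambda\{1+O(\varpi)\}$ and all cluster treatment fractions equal $1/2+O(\varpi)$. Condition on such a sample.

Let $B_m^*,B_m^{**}$ be the bootstrap numbers of treated and control units. Outcomes are constant within each arm of each cluster, so the bootstrap estimate is

$$\frac{\sum_mB_m^*s_m}{\sum_mB_m^*}+\frac{\sum_mB_m^{**}s_m}{\sum_mB_m^{**}}.$$

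All the counts lie in a box of the form $(\lambda/2)\{1+O(\varpi)\}$. On this box, since $\sum_m s_m=0$, the partial derivatives with respect to $B_m^*$ and $B_m^{**}$ are both $\{2s_m+O(\varpi)\}/(M\lambda)$.

Redrawing $A_m^*$ changes each of these two counts by $O(\lambda\varpi)$, and it changes their sum by at most one. So it changes the estimate by

$$O\Big(\frac{1+\lambda\varpi^2}{M\lambda}\Big)=O\Big(\frac{\log M}{M\lambda}\Big).$$

The Efron–Stein inequality gives $\hat V^{\rm TSCB}=O(\log^2M/\lambda)\to0$, which proves (b).

Example (a) is regular and nondegenerate. Example (b) falls under the AAIW case $q=1$, $\sigma^2=0$, with $np\to\infty$ and $\liminf v>0$. In both, $\varepsilon\asymp M^{-1/2}$, $\beta$ is a positive constant, and $pq/v\to0$. Theorem 2 therefore gives $\hat V/v\to1$ in probability. ∎
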